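\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{sett}[thm]{Setting}
\newtheorem*{NC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}

\title[Fano manifolds with a fiber of codimension one]{Classification of Fano manifolds of Picard rank two with a fiber of codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

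\begin{document}

\begin{abstract}
We classify the Fano manifolds of Picard rank $2$ and dimension at least $4$ having an extremal contraction which either maps onto a curve or sends a divisor to a point.
Each of them is obtained from a Fano manifold of Picard rank $1$ by one of three explicit constructions.
In dimension $4$ they form exactly $81$ deformation families.
This settles the remaining case, that of Picard rank $2$, in the description of Fano manifolds containing a prime divisor whose curves are all numerically proportional.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the classification of Fano manifolds of Picard rank $2$.
In dimension $3$ it was carried out by Mori and Mukai \cite{MM81}, and from dimension $4$ on it is open.
The case that has been studied most in arbitrary dimension is that of a Fano manifold $X$ containing a prime divisor $D$ with
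\begin{equation}\label{eq-N1}
\dim N_{1}(D,X)=1,
\end{equation}
where $N_{1}(D,X) \subset N_{1}(X)$ is the span of the classes of the curves on $D$.
This holds, for instance, if $D$ has Picard rank $1$, or if an extremal contraction sends $D$ to a point.

Bonavero, Campana and Wi\'sniewski \cite{BCW02} treated the case where $D$ is the exceptional divisor over a smooth point.
Tsukioka \cite{Tsu06} treated a projective space with negative normal bundle, and Liu \cite{Liu20} a rational homogeneous space of Picard rank $1$ with negative normal bundle.
In general, (\ref{eq-N1}) forces $\rho(X) \leq 3$ when $\dim X \geq 3$ \cite{Tsu06,CD15}.
The case $\rho(X)=3$ was classified, in terms of Fano manifolds of Picard rank $1$, by Casagrande and Druel \cite{CD15}; see also Fujita \cite{Fuj12}.
Secci \cite{Sec23} deduced that it consists of $28$ families in dimension $4$.

For $\rho(X)=2$, the possible types of the two extremal contractions are discussed in \cite{CD15}.
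To my knowledge, no classification has been given without restrictions on $D$.
Here we give one, with no assumption on $D$ or on its singularities.

\subsection{Main result}

For a Fano manifold $Y$ of Picard rank $1$, let $H$ be the ample generator of $\Pic Y$.
The index $r$ of $Y$ is defined by $-K_{Y} \sim rH$.

\begin{thm}\label{mainthm}
Let $X$ be a Fano manifold of dimension $n \geq 4$ and Picard rank $2$.
Suppose that an extremal contraction $f$ of $X$ has a fiber of dimension $n-1$.
Then there are a Fano manifold $Y$ of Picard rank $1$ and index $r$, and integers $a \leq b<r$, such that exactly one of the following holds.
\begin{enumerate}
\item[(A)] $a=0$, and $X \simeq \P_{Y}(\mc O \oplus \mc O(b))$.
\item[(B)] $a \geq 1$, and $X$ is the double covering of $\P_{Y}(\mc O \oplus \mc O(b-a))$ branched along a smooth member of $|2\eta+2aH|$, where $\eta$ is the tautological divisor.
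\item[(C)] $a \geq 1$, and $X$ is the blowing-up of $Y$ along a smooth complete intersection of a member of $|aH|$ and a member of $|bH|$.
\end{enumerate}
If $a=b$, then $f$ is a fibration onto $\P^{1}$.
If $a<b$, then $f$ is birational and contracts a divisor to a point.

Conversely, each of these constructions gives a Fano manifold of Picard rank $2$ with such a contraction.
\end{thm}

\begin{cor}\label{cor-N1}
A Fano manifold of dimension $n \geq 4$ and Picard rank $2$ contains a prime divisor satisfying \textup{(\ref{eq-N1})} if and only if it is of type \textup{(A)}, \textup{(B)} or \textup{(C)}.
\end{cor}

In dimension $3$, a Fano manifold of Picard rank $2$ is never fibered in sextic del Pezzo surfaces \cite{MM81}, although other fibers of Picard rank greater than $1$ do occur.
In higher dimension there are no such fibers at all.

\begin{cor}\label{cor-fiber}
Let $X$ be a Fano manifold of dimension $n \geq 4$ with an extremal contraction onto a curve.
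Then every smooth fiber has Picard rank $1$.
In particular, the sextic del Pezzo manifolds $(\P^{1})^{3}$, $\P(T_{\P^{2}})$ and $(\P^{2})^{2}$ do not occur as fibers.
\end{cor}

\subsection{The table for fourfolds}

When $n=4$, the manifold $Y$ is either a threefold or a fourfold of index at least $2$.
Both classes are known, so the classification becomes a finite list.

\begin{cor}\label{cor-4}
The Fano fourfolds of Picard rank $2$ having an extremal contraction with a $3$-dimensional fiber form exactly $81$ deformation families, which are listed in Table~\ref{table}.
The contraction maps onto $\P^{1}$ in $53$ families and is birational in $28$ families.
\end{cor}

\begin{table}[h]
\caption{The $81$ families of fourfolds.}\label{table}
\begin{tabular}{|c||l|c|c|c||c|c|}
\hline
Type & $Y$ & $r$ & $\#Y$ & $(a,b)$ & $a=b$ & $a<b$ \\
\hline\hline
(A) & $\P^{3}$ & $4$ & $1$ & $0=a \leq b \leq 3$ & $1$ & $3$ \\
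(A) & quadric threefold & $3$ & $1$ & $0=a \leq b \leq 2$ & $1$ & $2$ \\
(A) & del Pezzo threefold & $2$ & $5$ & $0=a \leq b \leq 1$ & $5$ & $5$ \\
(A) & threefold of index $1$ & $1$ & $10$ & $a=b=0$ & $10$ & $0$ \\
\hline
(B) & $\P^{3}$ & $4$ & $1$ & $1 \leq a \leq b \leq 3$ & $3$ & $3$ \\
(B) & quadric threefold & $3$ & $1$ & $1 \leq a \leq b \leq 2$ & $2$ & $1$ \\
(B) & del Pezzo threefold & $2$ & $5$ & $a=b=1$ & $5$ & $0$ \\
\hline
(C) & $\P^{4}$ & $5$ & $1$ & $1 \leq a \leq b \leq 4$ & $4$ & $6$ \\
(C) & quadric fourfold & $4$ & $1$ & $1 \leq a \leq b \leq 3$ & $3$ & $3$ \\
(C) & del Pezzo fourfold & $3$ & $5$ & $1 \leq a \leq b \leq 2$ & $10$ & $5$ \\
(C) & Mukai fourfold & $2$ & $9$ & $a=b=1$ & $9$ & $0$ \\
\hline
\end{tabular}
\end{table}

\begin{center}
\textbf{Notation for Table~\ref{table}.}
\end{center}
\begin{itemize}
\item The column $\#Y$ gives the number of deformation families of $Y$.
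\item The last two columns give the numbers of families of $X$ with $a=b$ and with $a<b$.
\end{itemize}

\begin{rem}
Together with the families of Picard rank $3$ in \cite{Sec23}, Table~\ref{table} lists all Fano fourfolds of Picard rank at least $2$ which contain a prime divisor satisfying (\ref{eq-N1}).
\end{rem}

\subsection{Strategy of the proof}

Let $D$ be a prime divisor contracted by $f$ to a point.
As in \cite{BCW02,Tsu06,CD15}, we study the other extremal contraction $g \colon X \to Y$.
It is a blowing-up in codimension $2$ or a conic bundle (Section~\ref{sec-two}).
The main task is to show that $D$ has degree $1$ on a minimal curve contracted by $g$.

If $g$ is a blowing-up and this degree is greater than $1$, then some divisor contracted by $f$ meets the exceptional divisor of $g$ with multiplicity.
We show that such a divisor would remain singular after infinitely many blowing-ups, which is impossible for a reduced divisor (Section~\ref{sec-blowup}).

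If $g$ is a conic bundle with singular fibers, we bound the Harder--Narasimhan polygon of $g_{\ast}\mc O(-K_{X/Y})$ from one side by the geometry of $X$, and from the other side by Bogomolov's inequality.
The two bounds coincide, and this determines the bundle (Section~\ref{sec-conic}).

The converse and the corollaries are proved in Section~\ref{sec-exist}.

\begin{NC}
The base field is $\C$.
An extremal contraction is the contraction of one extremal ray.
We put $\P(\mc E)=\Proj \Sym \mc E$.
The pull-back of $H$ to a variety over $Y$ is again written $H$, and $\mc O(k)=\mc O(kH)$.
A Fano manifold $Y$ of Picard rank $1$ and dimension at least $2$ is simply connected, and by Kodaira vanishing
\begin{equation}\label{eq-H1}
H^{1}(Y,\mc O(k))=0 \quad \text{for all } k \in \Z.
\end{equation}
We also use the contraction theorem \cite[Theorem~3.7]{KM98}: a line bundle of degree $0$ on a $K$-negative extremal ray is pulled back from the target of the contraction.
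\end{NC}

\section{The two extremal contractions}\label{sec-two}

\begin{sett}\label{sett}
Let $X$ be a Fano manifold of dimension $n \geq 4$ and Picard rank $2$.
Let $f \colon X \to W$ and $g \colon X \to Y$ be the contractions of its extremal rays $R_{f}$ and $R_{g}$.
Let $D$ be a prime divisor such that $f(D)$ is a point.
Let $A$ be the pull-back of an ample divisor on $W$.
\end{sett}

\begin{lem}\label{lem-two}
In Setting~\ref{sett}, the following hold.
\begin{enumerate}
\item Either $D.R_{f}<0$ and $f$ is birational with exceptional locus $D$, or $D.R_{f}=0$ and $W \simeq \P^{1}$.
In the second case, $D$ is a scheme-theoretic fiber of $f$ and its class is primitive in $\Pic X$.
\item We have $D.R_{g}>0$, and $g|_{D}$ is finite.
\item $Y$ is a Fano manifold of Picard rank $1$.
The morphism $g$ is a conic bundle or the blowing-up of a smooth irreducible subvariety of codimension $2$.
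\end{enumerate}
\end{lem}

\begin{proof}
(1) On a general complete intersection surface $S \subset X$, the class $A|_{S}$ is nef, numerically non-zero, and orthogonal to $D|_{S}$.
The Hodge index theorem gives $(D|_{S})^{2} \leq 0$.
The curve $D|_{S}$ spans $R_{f}$, so $D.R_{f} \leq 0$.
If $D.R_{f}<0$, then every curve contracted by $f$ lies in $D$.

If $D.R_{f}=0$, then by the contraction theorem $D$ is the pull-back of an effective Cartier divisor on $W$, which is supported at a point.
Hence $W$ is a curve, so $W \simeq \P^{1}$, and $D$ is a fiber.
The classes of degree $0$ on $R_{f}$ form the subgroup $f^{\ast}\Pic \P^{1}=\Z D$, so $D$ is primitive.

(2) A non-zero effective divisor is positive on at least one of the two rays.
All curves on $D$ lie in $R_{f}$, so none of them is contracted by $g$.

(3) By (2), a positive-dimensional component of a fiber of $g$ meets $D$ in a non-empty finite set, so it is a curve.
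By the theorem of Ando and Wi\'sniewski (\cite{And85}, \cite[Theorem~1.2]{Wis91}), an extremal contraction of a Fano manifold whose fibers have dimension at most $1$ has smooth target and is of one of the two stated types.
Since $Y$ is rationally connected and $\rho(Y)=1$, it is Fano.
\end{proof}

\section{The case of a blowing-up}\label{sec-blowup}

In this section, $g$ is the blowing-up along $Z \subset Y$.
We write $E$ for the exceptional divisor and $\ell$ for a fiber of $E \to Z$.
The goal is the following proposition.

\begin{prop}\label{prop-blowup}
$X$ is of type \textup{(C)}, and $a=b$ if and only if $f$ is a fibration.
\end{prop}

\subsection{Sketch of the argument}

We cut $Y$ down to a threefold, so that $E$ becomes a ruled surface.
If $D.\ell \geq 2$, then a divisor contracted by $f$ meets this surface along a multiple curve.
The use of this ruled surface and of its negative curve goes back to Tsukioka \cite{Tsu06}, where $D$ is smooth.
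In Subsection~\ref{subsec-tangent} we exclude the multiple curve for an arbitrary reduced divisor.
In Subsection~\ref{subsec-degree} we deduce that $D.\ell=1$, and then the Lefschetz theorem determines $Z$.

We will use the following fact \cite[V, Propositions~2.20 and 2.21]{Har77}.
\begin{quote}
($\ast$) A $\P^{1}$-bundle over a smooth projective curve contains at most one irreducible curve of negative self-intersection, and such a curve is a section.
\end{quote}

\subsection{Contact of two surfaces along a curve}\label{subsec-tangent}

\begin{lem}\label{lem-contact}
Let $M$ be a smooth threefold, $\Sigma \subset M$ a smooth surface, and $\Gamma \subset \Sigma$ a smooth irreducible projective curve with
\[(\Gamma^{2})_{\Sigma} \leq 0 \quad \text{and} \quad \Sigma.\Gamma>0.\]
Let $B$ be a reduced effective divisor on $M$ such that $B|_{\Sigma}=e\Gamma$ in a neighborhood of $\Gamma$, where $e \geq 1$.
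Then $e=1$.
\end{lem}

\begin{proof}
Put $\alpha=(\Gamma^{2})_{\Sigma}$, $\beta=\Sigma.\Gamma$ and $\mc N=\mc N_{\Gamma/M}$.
Then $B.\Gamma=e\alpha$, and in the sequence
\[0 \to \mc N_{\Sigma/M}^{\vee}|_{\Gamma} \to \mc N^{\vee} \to \mc N_{\Gamma/\Sigma}^{\vee} \to 0\]
the outer terms have degrees $-\beta$ and $-\alpha$.

\textbf{Step 1.}
Let $k$ be the multiplicity of $B$ along $\Gamma$, so that $1 \leq k \leq e$.
We show that $k=e$.
The leading term of the equation of $B$ is a non-zero section $\sigma$ of $\Sym^{k}\mc N^{\vee} \otimes \mc O(B)$.
The kernel of the surjection
\[\Sym^{k}\mc N^{\vee} \otimes \mc O(B) \to (\mc N_{\Gamma/\Sigma}^{\vee})^{\otimes k} \otimes \mc O(B)\]
is filtered by line bundles of degrees $(e-k+j)\alpha-j\beta$ for $1 \leq j \leq k$.
These degrees are negative, so the image $\ol{\sigma}$ of $\sigma$ is non-zero.
But $\ol{\sigma}$ is the term of order $k$ in the equation of $B|_{\Sigma}=e\Gamma$.
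Hence $k=e$, and $\ol{\sigma}$ vanishes nowhere.

\textbf{Step 2.}
Let $M' \to M$ be the blowing-up along $\Gamma$, $\Sigma'$ its exceptional divisor, and $B'$ the proper transform of $B$.
A line subbundle $\mc L \subset \mc N$ gives a section $\Gamma_{\mc L}$ of $\Sigma' \to \Gamma$ with
\[(\Gamma_{\mc L}^{2})_{\Sigma'}=\alpha+\beta-2\deg \mc L \quad \text{and} \quad \Sigma'.\Gamma_{\mc L}=\deg \mc L.\]
In particular, the section $\Gamma_{\infty}$ given by $\mc N_{\Gamma/\Sigma}$ has self-intersection $\beta-\alpha>0$.

The divisor $B'|_{\Sigma'}$ is defined by $\sigma$.
It has degree $e$ on the fibers, and it is disjoint from $\Gamma_{\infty}$ because $\ol{\sigma}$ has no zeros.
By the Hodge index theorem, all its components have negative self-intersection.
So ($\ast$) gives $B'|_{\Sigma'}=e\Gamma'$ for a section $\Gamma'$.
This section comes from a subbundle complementary to $\mc N_{\Gamma/\Sigma}$, which has degree $\beta$.
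Therefore
\[(\Gamma'^{2})_{\Sigma'}=\alpha-\beta<0 \quad \text{and} \quad \Sigma'.\Gamma'=\beta>0.\]

\textbf{Step 3.}
By Step~2, the data $(M',\Sigma',\Gamma',B')$ satisfy the hypotheses of the lemma with the same $e$, and the construction can be repeated indefinitely.
Localize at the generic point of $\Gamma$.
Then $B$ is a reduced curve in the spectrum of the excellent two-dimensional regular local ring $\mc O_{M,\Gamma}$.
By Step~1, its proper transforms have multiplicity $e$ at every point of an infinite sequence of infinitely near points.
A reduced curve becomes regular after finitely many point blowing-ups, so $e=1$.
\end{proof}

\subsection{The center of the blowing-up}\label{subsec-degree}

\begin{lem}\label{lem-degree}
We have $D.\ell=1$.
\end{lem}

\begin{proof}
Suppose that $m:=D.\ell \geq 2$.
Let $T \subset Y$ be the intersection of $n-3$ general very ample divisors.
Then $C=Z \cap T$ is a smooth irreducible curve, and $M=g^{-1}(T)$ is the blowing-up of $T$ along $C$.
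Its exceptional divisor $\Sigma=E|_{M}$ is a $\P^{1}$-bundle over $C$.
By the Lefschetz theorem for $T \subset Y$, the restriction $\Pic X \to \Pic M$ is an isomorphism.

We will find a reduced divisor $B \subset M$ and a smooth irreducible curve $\Gamma \subset \Sigma$ such that $f(\Gamma)$ is a point, $(\Gamma^{2})_{\Sigma} \leq 0$, and $B|_{\Sigma}=e\Gamma$ near $\Gamma$ with $e \geq 2$.
Since $E$ is effective and $E.R_{g}<0$, we have $E.R_{f}>0$.
Thus $\Sigma.\Gamma>0$, which contradicts Lemma~\ref{lem-contact}.

\textbf{Case 1: $f$ is birational.}
The divisor $B=D|_{M}$ is reduced by Bertini's theorem.
As $\Sigma \not\subset D$, the nef class $A|_{\Sigma}$ is big.
It has degree $0$ on each component of $B|_{\Sigma}$, so these components have negative self-intersection.
By ($\ast$), we get $B|_{\Sigma}=m\Gamma$ for a section $\Gamma$ with $\Gamma^{2}<0$.

\textbf{Case 2: $f$ is a fibration.}
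First we check that all fibers of $f|_{M}$ are reduced.
The linear form $L \mapsto (L.D.H)_{M}$ on $\Pic M \simeq \Z^{2}$ is positive on $H$ and vanishes on the primitive class $D$.
Hence its kernel is $\Z D$.
Every component of a fiber lies in this kernel, and so it is the whole scheme-theoretic fiber.

Put $F=D|_{\Sigma}$.
The space $N^{1}(\Sigma)$ has exactly two isotropic lines, one of which is spanned by $\ell$.
We have $F^{2}=K_{\Sigma/C}^{2}=0$, $F.\ell=m$ and $K_{\Sigma/C}.\ell=-2$, whence
\[K_{\Sigma/C} \equiv -\tfrac{2}{m}F.\]
The ramification divisor of the finite morphism $(g,f) \colon \Sigma \to C \times \P^{1}$ is therefore numerically equivalent to $K_{\Sigma/C}+2F \equiv (2-\frac{2}{m})F$, which is not zero.
Let $\Gamma$ be one of its components.
As $F$ is nef and $F^{2}=0$, we have $F.\Gamma=0$.
So $\Gamma$ lies in a fiber $B$ of $f|_{M}$.
Its multiplicity $e$ in $B|_{\Sigma}$ is the ramification index, and hence $e \geq 2$.

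Every component of $B|_{\Sigma}$ is orthogonal to $F$, so it is numerically proportional to $F$.
Thus the components are pairwise disjoint, and $\Gamma^{2}=K_{\Sigma/C}.\Gamma=0$.
By adjunction, $2p_{a}(\Gamma)-2=(\Gamma.\ell)\deg K_{C}$.
The Hurwitz formula shows that the normalization of $\Gamma$ has genus at least $p_{a}(\Gamma)$.
Hence $\Gamma$ is smooth, and $B$ and $\Gamma$ are as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-blowup}]
Let $\ol{D}=g(D) \in |aH|$, where $a \geq 1$.
Lemma~\ref{lem-degree} gives $g^{\ast}\ol{D}=D+E$.
Since $D$ contains no fiber of $E \to Z$, the differential of the equation of $\ol{D}$ is non-zero at every point of $Z$.
So $\ol{D}$ is smooth along $Z$, and $Z$ is a Cartier divisor on $\ol{D}$.
Consequently $D \to \ol{D}$ is an isomorphism which identifies $E|_{D}$ with $Z$.

The Lefschetz theorem holds for any effective ample divisor \cite[Theorem~3.1.17]{Laz04}.
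As $n \geq 4$, it gives $H^{2}(Y,\Z) \simeq H^{2}(\ol{D},\Z)$.
Kodaira vanishing on $Y$ gives $H^{1}(\ol{D},\mc O)=0$.
Therefore $\Pic \ol{D}=\Z H$, and $\mc O_{\ol{D}}(Z) \simeq \mc O_{\ol{D}}(b)$ for an integer $b$.
By (\ref{eq-H1}), the equation of $Z$ in $\ol{D}$ lifts to $H^{0}(Y,\mc O(b))$.
Thus $Z$ is a complete intersection of type $(a,b)$.

Finally, $D|_{D} \sim (a-b)H|_{D}$ and $-K_{X}|_{D} \sim (r-b)H|_{D}$.
The second relation gives $b<r$.
By Lemma~\ref{lem-two}~(1), the first gives $a \leq b$, with equality exactly when $f$ is a fibration.
\end{proof}

\section{The case of a conic bundle}\label{sec-conic}

In this section, $g$ is a conic bundle, so that $\dim Y=n-1 \geq 3$.
We prove the following proposition.

\begin{prop}\label{prop-conic}
If $g$ is smooth, then $X$ is of type \textup{(A)}.
Otherwise $X$ is of type \textup{(B)}.
In both cases, $a=b$ if and only if $f$ is a fibration.
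\end{prop}

\subsection{Sketch of the argument}

In Subsection~\ref{subsec-num}, the relation $A|_{D} \equiv 0$ determines the Chern numbers of $\mc E=g_{\ast}\mc O(-K_{X/Y})$ that enter Bogomolov's inequality.
When $g$ has singular fibers, these numbers force $\mc E$ to be unstable.
In the spirit of Reider's method \cite{Rei88}, Subsection~\ref{subsec-HN} compares the destabilizing subsheaves with the geometry of $X$.
In Subsection~\ref{subsec-eq} we split $\mc E$ and read off the equation of $X$.

\subsection{Numerical relations}\label{subsec-num}

Put $\xi=-K_{X/Y}$.
The bundle $\mc E=g_{\ast}\mc O(\xi)$ has rank $3$, and $X$ is a divisor of relative degree $2$ in $\P(\mc E)$.
The tautological divisor restricts to $\xi$, and we denote it by the same letter.
Define $\delta$ by $c_{1}(\mc E)=-\delta H$.
Adjunction gives
\[X \in |2\xi+\delta H|.\]
The discriminant divisor lies in $|2c_{1}(\mc E)+3\delta H|=|\delta H|$.
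So $\delta \geq 0$, with equality exactly when $g$ is smooth.

For a coherent sheaf $\mc F$ on $Y$, we define $\deg \mc F \in \Z$ by $c_{1}(\mc F)=(\deg \mc F)H$.
We also put
\[h=(H^{n-1})_{Y} \quad \text{and} \quad q(\mc F)=\frac{1}{h}\left(c_{1}(\mc F)^{2}-2c_{2}(\mc F)\right).H^{n-3}.\]
The number $q$ is additive in exact sequences.
Computing on $\P(\mc E)$, we find on $X$
\begin{equation}\label{eq-int}
H^{n}=0, \quad \xi.H^{n-1}=2h, \quad \xi^{2}.H^{n-2}=-\delta h, \quad \xi^{3}.H^{n-3}=q(\mc E)h.
\end{equation}

Let $d$ be the degree of $D$ on a fiber of $g$.
Define $s,t \in \Q$ by
\[D \equiv \tfrac{d}{2}(\xi+sH) \quad \text{and} \quad A \in \Q_{>0} \cdot (\xi+tH).\]
Since $A|_{D} \equiv 0$, we have
\begin{equation}\label{eq-res}
\xi|_{D} \equiv -tH|_{D}, \quad D|_{D} \equiv \tfrac{d}{2}(s-t)H|_{D}, \quad -K_{X}|_{D} \equiv (r-t)H|_{D}.
\end{equation}

\begin{lem}\label{lem-num}
\begin{enumerate}
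\item We have $s \leq t<r$, and $s=t$ if and only if $f$ is a fibration.
\item We have $\delta=2(s+t)$ and $q(\mc E)=s^{2}+t^{2}+(s+t)^{2}$.
\item If $d \geq 2$, then $ds>(d-2)t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from (\ref{eq-res}) and Lemma~\ref{lem-two}.

(2) The product $(\xi+sH)(\xi+tH)$ has intersection number $0$ with $H^{n-2}$ and with $\xi.H^{n-3}$.
By (\ref{eq-int}), this means $-\delta+2(s+t)=0$ and $q(\mc E)-(s+t)\delta+2st=0$.

(3) The morphism $D \to Y$ is finite and flat of degree $d$, and $D$ is integral and Gorenstein.
The trace map is a non-zero section of $\omega_{D/Y}$ whose zero locus is the non-\'etale locus.
This locus is not empty, since $Y$ is simply connected and $d \geq 2$.
Hence the class
\[(D-\xi)|_{D} \equiv \tfrac{1}{2}\left(ds-(d-2)t\right)H|_{D}\]
of $\omega_{D/Y}$ is a positive multiple of $H|_{D}$.
\end{proof}

\subsection{The Harder--Narasimhan filtration of $\mc E$}\label{subsec-HN}

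In this subsection we assume $\delta>0$.
A singular fiber of $g$ is a sum of two lines, possibly equal.
Both lie in $R_{g}$ and have anti-canonical degree $1$, so they are numerically equivalent.
Hence every divisor has even degree on the fibers.
In particular, $d$ is even and $g$ has no rational section.

By Lemma~\ref{lem-num}~(1) and (2) we have $t \geq \delta/4>0$.
Then (3) of that lemma gives $s>0$, so
\begin{equation}\label{eq-order}
0<s \leq t<s+t.
\end{equation}

\begin{lem}\label{lem-sub}
Let $\mc F \subset \mc E$ be a saturated subsheaf.
If $\rk \mc F=1$, then $\deg \mc F \leq -s$.
If $\rk \mc F=2$, then $\deg \mc F \leq -(s+t)$.
\end{lem}

\begin{proof}
If $\rk \mc F=1$, then $\mc F \simeq \mc O(-j)$ for some $j$, and $\xi+jH$ is effective on $X$.
Since $\xi+tH$ is nef,
\[0 \leq (\xi+jH).(\xi+tH).H^{n-2}=2(j-s)h.\]

If $\rk \mc F=2$, write $(\mc E/\mc F)^{\vee\vee} \simeq \mc O(-j)$.
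The equation of $X$ is a section of $\Sym^{2}\mc E \otimes \mc O(\delta)$.
Its image in $H^{0}(Y,\mc O(\delta-2j))$ is non-zero, since otherwise the rational section of $\P(\mc E)$ given by $\mc E/\mc F$ would lie in $X$.
Hence $j \leq s+t$, and $\deg \mc F=j-\delta \leq -(s+t)$.
\end{proof}

\begin{lem}\label{lem-HN}
The Harder--Narasimhan slopes of $\mc E$ with respect to $H$, each counted according to the rank of its factor, are $-s$, $-t$ and $-(s+t)$.
Moreover, $s$ and $t$ are integers.
\end{lem}

\begin{proof}
Write the slopes as $-y_{1} \geq -y_{2} \geq -y_{3}$, and put $(z_{1},z_{2},z_{3})=(s,t,s+t)$.
Both triples $(y_{i})$ and $(z_{i})$ have sum $\delta$.
Consider the two polygons which interpolate their partial sums.
The polygon of $(z_{i})$ is convex by (\ref{eq-order}).
By Lemma~\ref{lem-sub}, every break point of the polygon of $(y_{i})$ lies on or above it.
So the whole polygon does, that is,
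\[u_{1}:=y_{1}-z_{1} \geq 0 \quad \text{and} \quad u_{2}:=y_{1}+y_{2}-z_{1}-z_{2} \geq 0.\]
The numbers $w_{i}=y_{i}+z_{i}$ satisfy $w_{1} \leq w_{2}<w_{3}$, and
\begin{equation}\label{eq-squares}
\sum z_{i}^{2}-\sum y_{i}^{2}=u_{1}(w_{2}-w_{1})+u_{2}(w_{3}-w_{2}) \geq 0.
\end{equation}

On the other hand, Bogomolov's inequality \cite[Theorem~7.3.1]{HL10} says that
\begin{equation}\label{eq-Bog}
q(\mc G) \leq (\deg \mc G)^{2}/\rk \mc G
\end{equation}
for every slope semistable torsion-free sheaf $\mc G$ on $Y$.
Summing over the Harder--Narasimhan factors and using Lemma~\ref{lem-num}~(2), we obtain
\[\sum z_{i}^{2}=q(\mc E) \leq \sum y_{i}^{2}.\]
Hence equality holds in (\ref{eq-squares}), and also in (\ref{eq-Bog}) for each factor.
It follows that $u_{2}=0$, and that $u_{1}=0$ or $w_{1}=w_{2}$.
In the latter case $y_{1}=y_{2}$ and $z_{1}=z_{2}$, so that $u_{1}=u_{2}/2=0$ as well.
Thus $y_{i}=z_{i}$ for all $i$.

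If $s<t$, then all factors have rank $1$, and so $s,t \in \Z$.
Suppose $s=t$.
The maximal destabilizing subsheaf $\mc F$ is reflexive and semistable, of rank $2$ and degree $-2s$.
The equality in (\ref{eq-Bog}) reads
\[\left(c_{1}(\mc F)^{2}-4c_{2}(\mc F)\right).H^{n-3}=0.\]
Assume that $2s$ is odd, so that $\mc F$ is stable.
Let $S \subset Y$ be a general complete intersection surface of sufficiently high degrees.
Then $\mc F|_{S}$ is locally free with $c_{1}^{2}=4c_{2}$, and it is stable by the Mehta--Ramanathan theorem \cite[Theorem~7.2.8]{HL10}.
By Donaldson's theorem \cite{Don85}, such a bundle is projectively flat.
The surface $S$ is simply connected by the Lefschetz theorem, so $\mc F|_{S}$ is a direct sum of two copies of a line bundle.
This contradicts stability, and hence $s \in \Z$.
\end{proof}

\subsection{The equation of $X$}\label{subsec-eq}

\begin{proof}[Proof of Proposition~\ref{prop-conic}]
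Suppose first that $\delta=0$.
Then $s=-t$ and $t \geq 0$, so Lemma~\ref{lem-num}~(3) forces $d=1$.
The finite birational morphism $D \to Y$ is an isomorphism, and $X \simeq \P(g_{\ast}\mc O(D))$.
By (\ref{eq-res}), $t$ is an integer and $\mc O_{D}(D) \simeq \mc O(-t)$.
The sequence
\[0 \to \mc O \to g_{\ast}\mc O(D) \to \mc O(-t) \to 0\]
splits by (\ref{eq-H1}).
So $X$ is of type (A) with $(a,b)=(0,t)$.

Now suppose that $\delta>0$.
We claim that $D \sim \xi+sH$.
If $s=t$, this holds because $s \in \Z$, $d$ is even, and $D$ is primitive.
If $s<t$, then $\mc O(-s) \subset \mc E$ by Lemma~\ref{lem-HN}, so $|\xi+sH|$ has a member.
This member is negative on $R_{f}$ and hence contains $D$.
Comparing degrees on a general fiber of $g$, we get $d=2$, which proves the claim.

By the contraction theorem, the line bundle $\mc O(\xi+tH)$ is pulled back from $W$, so it is trivial on $D$.
Pushing forward the restriction sequence of $\mc O(\xi)$ to $D$, we obtain
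\[0 \to \mc O(-s) \to \mc E \to g_{\ast}\mc O_{D} \otimes \mc O(-t) \to 0.\]
The trace splits $g_{\ast}\mc O_{D}$ into $\mc O$ and a line bundle.
By (\ref{eq-H1}) and a comparison of determinants,
\[\mc E \simeq \mc O(-s) \oplus \mc O(-t) \oplus \mc O(-s-t).\]

Let $x_{0},x_{1},x_{2}$ be the corresponding fiber coordinates on $\P(\mc E)$.
The coefficient of $x_{2}^{2}$ in the equation of $X$ lies in $H^{0}(Y,\mc O(\delta-2s-2t))=\C$.
It is non-zero because $g$ has no section.
After completing the square, the equation becomes $x_{2}^{2}=\theta(x_{0},x_{1})$.
Thus $X$ is a double covering of
\[\P(\mc O(-s) \oplus \mc O(-t)) \simeq \P(\mc O(t-s) \oplus \mc O),\]
and the tautological divisor of the right-hand side is $\eta=\xi+tH$.
The branch divisor $\{\theta=0\}$ belongs to $|2\xi+\delta H|=|2\eta+2sH|$, and it is smooth because $X$ is.
So $X$ is of type (B) with $(a,b)=(s,t)$.

The remaining assertions follow from Lemma~\ref{lem-num}~(1).
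\end{proof}

\section{Existence of examples and proofs of the corollaries}\label{sec-exist}

\subsection{The three constructions}

Let $X$ be obtained from data as in (A), (B) or (C).
Put $G=\eta$ in cases (A) and (B), where $\eta$ is the tautological divisor or its pull-back.
Put $G=bH-E$ in case (C), where $E$ is the exceptional divisor.

Define $D \in |G-(b-a)H|$ as follows.
In cases (A) and (B), it is the section given by the quotient $\mc O$, or its preimage.
In case (C), it is the pull-back of the given member of $|aH|$ minus $E$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The classification follows from Lemma~\ref{lem-two} and Propositions~\ref{prop-blowup} and \ref{prop-conic}.
The three cases exclude each other, because $g$ is the only extremal contraction whose fibers have dimension at most $1$.

For the converse, we first note that $\rho(X)=2$.
This is clear in cases (A) and (C).
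In case (B) it follows from the Lefschetz theorem, applied to the ample branch divisor and to the ramification divisor isomorphic to it.

In all cases $G|_{D}$ is trivial; in case (C), the given member of $|bH|$ yields a member of $|G|$ disjoint from $D$.
Since $G \sim D+(b-a)H$, the divisor $G$ is nef.
So $G$ and $H$ span the nef cone, and the contraction defined by $G$ sends each component of $D$ to a point.
Finally,
\[-K_{X} \sim \begin{cases} 2G+(r-b)H & \text{in case (A),} \\ G+(r-b)H & \text{in cases (B) and (C),} \end{cases}\]
which is ample because $b<r$.
\end{proof}

\subsection{Divisors and fibers of Picard rank one}

\begin{proof}[Proof of Corollary~\ref{cor-N1}]
A prime divisor sent to a point by an extremal contraction satisfies (\ref{eq-N1}).
Conversely, let $D_{0}$ satisfy (\ref{eq-N1}).
By Theorem~\ref{mainthm}, it suffices to find a divisor which an extremal contraction sends to a point.
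If $D_{0}$ contains a curve spanning an extremal ray, then $D_{0}$ is such a divisor.
So assume that it contains no such curve.

Then $D_{0}$ is nef.
Hence $D_{0}=\varphi^{\ast}\ol{D}$, where $\varphi \colon X \to \ol{X}$ is an isomorphism or an extremal contraction, and $\ol{D}$ is an ample effective Cartier divisor.
By assumption, $\varphi$ is finite over $\ol{D}$.
It follows that $\varphi$ is birational, and that the image of its exceptional locus is disjoint from $\ol{D}$ and hence finite.
If $\varphi$ has an exceptional divisor, we are done.

Otherwise $\Cl \ol{X} \simeq \Pic X$.
For large $k$, a general member $V \in |k\ol{D}|$ is smooth, and we identify it with its preimage in $X$.
Since $n \geq 4$, the restriction $\Cl \ol{X} \to \Pic V$ is an isomorphism by the theorem of Ravindra and Srinivas \cite{RS06}.
Thus $\Pic V \simeq \Z^{2}$, and no non-zero class on $X$ is numerically trivial on $V$.

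By (\ref{eq-N1}), there is a non-zero class $N \in \Pic X$ with $N|_{D_{0}} \equiv 0$.
For an ample divisor $L$, the relation $V \sim kD_{0}$ gives $N.V.L^{n-2}=N^{2}.V.L^{n-3}=0$.
The Hodge index theorem on $V$ then gives $N|_{V} \equiv 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-fiber}]
We have $\rho(X)=2$, so Theorem~\ref{mainthm} applies with $a=b$.
Let $F$ be a smooth fiber.
In case (A), $F \simeq Y$.
In case (C), $F$ is an ample divisor on the $n$-fold $Y$, and the Lefschetz theorem applies.

In case (B), $F$ is a double covering of $Y$ branched along a smooth ample divisor $B$.
The anti-invariant part of $H^{2}(F,\Q)$ is $H^{2}_{c}(Y \setminus B,\mathbb{L})$ for a local system $\mathbb{L}$ of rank $1$.
It vanishes because $Y \setminus B$ is smooth and affine of dimension at least $3$.
Hence $b_{2}(F)=1$.
\end{proof}

\subsection{Fourfolds}

\begin{proof}[Proof of Corollary~\ref{cor-4}]
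The Fano threefolds of Picard rank $1$ and index $4,3,2,1$ form $1,1,5,10$ deformation families respectively.
The Fano fourfolds of Picard rank $1$ and index $5,4,3,2$ form $1,1,5,9$ families respectively \cite{IP99,Muk89,Mel99}.
With the inequalities of Theorem~\ref{mainthm}, this gives the $81$ cases of Table~\ref{table}.

\textbf{Step 1.}
We show that each case is non-empty and connected.
For every $Y$ in the table, $|2H|$ is base point free, and so is $|H|$ unless $Y$ is a del Pezzo manifold of degree $1$.
On such a manifold, $|H|$ has a single reduced base point, so general members of $|H|$ and their intersections are still smooth.
In case (B), the inequality $a<b$ occurs only for $\P^{3}$ and the quadric, so $|2\eta+2aH|$ is always base point free.

By Bertini's theorem, general data therefore give a smooth $X$ for every $Y$.
By Kodaira vanishing, the spaces of equations form a vector bundle over the base of any family of manifolds $Y$.
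So all members of one case are deformation equivalent.

\textbf{Step 2.}
We show that each case is preserved by deformation.
Let $\{X_{u}\}$ be a smooth family of Fano fourfolds over a disc, with $X_{0}$ in the table.
The classes $G$, $H$ and $D$ extend to the family, and $G$ and $H$ span the nef cone of every $X_{u}$ by \cite{Wis09}.

On $X_{0}$ we have $\mc O_{D}(D) \simeq \mc O_{D}(a-b)$.
In case (A) this is $\mc O_{Y}(-b)$.
In case (B) its direct image is $\mc O_{Y}(a-b) \oplus \mc O_{Y}(-b)$.
In case (C) it is the cokernel of $\mc O_{Y}(-b) \to \mc O_{Y}(a-b)$.
Since $b<r$, it has no higher cohomology, and neither does $\mc O_{X_{0}}(D)$.
Thus the class $D$ is effective on $X_{u}$ for $u$ near $0$, and by semicontinuity for all $u$.

As $D.G.(-K_{X_{u}})^{2}=0$, the contraction defined by $G$ sends a divisor to a point.
So $X_{u}$ is in the table.
The contractions defined by $H$ commute with base change by Kodaira vanishing, so their targets $Y_{u}$ form a smooth family.

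It remains to see that the type and the pair $(a,b)$ are constant.
Type (C) is distinguished by $\dim Y_{u}=4$.
Among the other two, type (A) is distinguished by the existence of a divisor class of odd degree on the fibers of $X_{u} \to Y_{u}$.
The integer $b$ is determined by the condition that $-K_{X_{u}}-(r-b)H$ is proportional to $G$, and $b-a$ by the relation $G^{2}.H^{2}=(b-a)G.H^{3}$.
Hence the $81$ cases are exactly the deformation families.
\end{proof}

\end{document}
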